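\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{sparse}{Sparseness Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\w}{\mathsf w}
\newcommand{\Bg}{\mathsf{Bg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the integral criteria of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short self-contained proof of the theorem of Gerasimov and Potyagailo that a graph is hyperbolic if each of its geodesic bigons is thin along a large enough part of its length. Papasoglu's thin bigon criterion is not assumed, and follows as a special case. We also shorten the deduction of the criterion in terms of the Van Kampen area of bigons.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bigons and hyperbolicity}
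Following M.~Gromov \cite{Gr}, a metric space is called \emph{hyperbolic} if, for some $\delta$ and all points $o,x,y,z$,
\[
(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta,
\]
where $(x\cdot y)_o=\frac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr)$.

P.~Papasoglu discovered that a connected graph with uniformly thin geodesic bigons is hyperbolic \cite[Theorem 1.4]{Pap}. V.~Gerasimov and L.~Potyagailo \cite{GP} showed that it is enough to control the proportion of each bigon along which it is wide. They were motivated by a question on random walks, to which they returned in \cite{GP2}. The purpose of this note is to simplify their proof.

\subsection{Discrete bigons and forks}
Let $S$ be a connected graph, not necessarily locally finite. We identify it with its vertex set, equipped with the path metric $d$. Parameters of paths are integers, $\mathbb N=\{0,1,2,\dots\}$, and $[a,b]$ denotes a segment of integers. A \emph{geodesic} of length $l$ is an isometric map $[0,l]\to S$.

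A pair $\beta=(\gamma,\gamma')$ of geodesics of a common length $|\beta|$ has the \emph{width function} $\w_\beta(i)=d(\gamma(i),\gamma'(i))$. We call $\beta$
\begin{itemize}
\item a \emph{bigon} if $|\beta|\ge1$ and $\w_\beta(0)+\w_\beta(|\beta|)\le1$;
\item a \emph{fork} if $\w_\beta(0)=0$.
\end{itemize}
Let $\Bg S$ be the set of bigons. Unlike \cite{GP}, we allow the two sides of a bigon to coincide, which affects none of the hypotheses below. Our forks are slightly more special than those of \cite{GP}, but every bigon is still a fork, possibly after both sides are reversed.

\subsection{The area criterion}
Suppose that $S$ is the Cayley graph of a finite presentation. The two sides of a bigon $\beta$, together with at most one further edge, form a closed path. Let $\mathsf a(\beta)$ be its Van Kampen area: the least $n$ such that its label is, in the free group, a product of $n$ conjugates of relators and their inverses.

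\begin{thmtwo}[\cite{GP}]
If the ratio $\mathsf a(\beta)/|\beta|$ is bounded on $\Bg S$, then the group is hyperbolic.
\end{thmtwo}

\subsection{The main theorem}
Theorem 2 is an application of the following statement about arbitrary graphs.

\begin{thmone}[\cite{GP}]
Let $S$ be a connected graph. Suppose that $Y,Z\in\mathbb N$ satisfy
\begin{align*}
\mathsf A:\qquad&\theta:=\sup_{\beta\in\Bg S}\frac{\#\{i:\w_\beta(i)>Y\}}{|\beta|}<1,\\
\mathsf B:\qquad&\lambda:=\sup_{\beta\in\Bg S}\frac{\#\{i:\w_\beta(i)>Z\}}{|\beta|}<\frac1{4Y+2}.
\end{align*}
Then $S$ is hyperbolic.
\end{thmone}

The bigons of $S$ are \emph{thin almost surely} ($\mathsf{TAS}$) if $\#\{i:\w_\beta(i)>x\}/|\beta|\to0$ as $x\to\infty$, uniformly on $\Bg S$. Choosing first $Y$ and then $Z$ gives:

\begin{cor}
A connected graph satisfying $\mathsf{TAS}$ is hyperbolic.
\end{cor}

\subsection{Relation to earlier proofs}
The only earlier proof of Theorem 1 that we know is the original one \cite[Sections 2--5]{GP}. It selects a frequent value of the width, finds by a density increment argument a segment where this value is evenly spread, and runs an induction on a ``rank'' over a recursively defined sequence of scales. This bounds the width of bigons, and Papasoglu's theorem is then quoted.

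We replace these three steps by one count, the Sparseness Lemma of Section 2. It compares the distances from $\gamma(s)$ to two points of $\gamma'$, a fixed short way ahead and a fixed long way ahead. No evenly spread configuration has to be found. Section 3 deduces that bigons are uniformly thin, so a reader who grants Papasoglu's theorem, as \cite{GP} does, may stop there. Section 4 uses the same lemma once more to prove hyperbolicity directly. Section 5 treats Theorem 2.

No outside result is used, but several ideas are borrowed. The parallelogram in Proposition \ref{par} goes back to \cite[Lemma 1.5]{Pap}; it also appears in \cite[Section 1]{CN} and in the Rank Decay Lemma of \cite{GP}. Our ``excess'' is a renormalization of the rank of \cite{GP}. The interpolation of geodesics in Section 3 is that of \cite[Proposition 2]{GP}. Section 4 is a compressed form of Papasoglu's principle that divergence of geodesics implies hyperbolicity (\cite[Corollary 1.3]{Pap}, see also \cite[Section 2]{CN}), and it tests hyperbolicity on a geodesic spanning tree as in \cite{CC}. Section 5 is a discrete form of the classical coarea argument.

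\section{Sparseness Lemma}

In Sections 2--4 the graph $S$ satisfies the hypotheses of Theorem 1. The present section uses only $\mathsf A$.

\subsection{Gaps and parallelograms}
Let $\beta=(\gamma,\gamma')$ be a fork. A \emph{gap} of $\beta$ is any segment $I\subset[0,|\beta|]$ on which $\w_\beta>2Y$. For $r,s\in\mathbb N$ with $s+r\le|\beta|$, define the \emph{excess}
\[
e_r(s)=d\bigl(\gamma(s),\gamma'(s+r)\bigr)-r.
\]
It is an integer, and $e_0=\w_\beta$. It is non-negative, because the two points lie at distances $s$ and $s+r$ from the common origin. It is non-increasing in $r$, because one step along $\gamma'$ increases the distance from $\gamma(s)$ by at most $1$.

\begin{prop}\label{par}
Let $s<t$ belong to a gap $I$, and let $t+r\le|\beta|$. If
\[
e_r(s)=e_r(t)=e_{r+t-s}(s)=m,
\]
then $t-s\le 2(r+m)/(1-\theta)$.
\end{prop}

\begin{proof}
Consider two paths from $\gamma(s)$ to $\gamma'(t+r)$. The path $\sigma$ follows $\gamma$ to $\gamma(t)$ and then a geodesic to $\gamma'(t+r)$. The path $\sigma'$ follows a geodesic to $\gamma'(s+r)$ and then $\gamma'$. By hypothesis, both lengths and the distance between the endpoints are equal to $t-s+r+m$. So $(\sigma,\sigma')$ is a bigon.

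For $r+m\le i\le t-s$ we have $\sigma(i)=\gamma(u)$ and $\sigma'(i)=\gamma'(u-m)$, where $u=s+i\in I$. Comparing distances from the origin gives $d(\sigma(i),\sigma'(i))\ge m$. Hence
\[
2Y<\w_\beta(u)\le d(\sigma(i),\sigma'(i))+m\le2\,d(\sigma(i),\sigma'(i)).
\]
The width of the bigon therefore exceeds $Y$ at all these $i$, and $\mathsf A$ gives
\[
(t-s)-(r+m)\le\theta\,(t-s+r+m).
\]
Thus $(1-\theta)(t-s)\le2(r+m)$.
\end{proof}

\subsection{Bounded width is rare in a gap}

\begin{sparse}
For every $D\in\mathbb N$ and $\varepsilon>0$ there is a constant $C$ such that, for every fork $\beta$ and every gap $I$ of $\beta$,
\[
\#\{s\in I:\w_\beta(s)\le D\}\le\varepsilon\,\#I+C.
\]
\end{sparse}

\begin{proof}
Put $P(r,m)=\{s\in I: s+r\in I,\ e_r(s)\le m\}$, so that the set to be estimated is $P(0,D)$. We prove by induction on $m\ge-1$ that, for all $r\in\mathbb N$ and $\varepsilon>0$,
\begin{equation}\label{ind}
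\#P(r,m)\le\varepsilon\,\#I+C(r,m,\varepsilon),
\end{equation}
with a constant independent of $\beta$ and $I$. For $m=-1$ the set is empty.

Let $m\ge0$, fix $r$ and $\varepsilon$, and put $M=2(r+m)/(1-\theta)$. Choose an integer $R\ge2(M+1)/\varepsilon$ and let
\[
Q=\{s\in I: s+r+R\in I,\ e_r(s)=e_{r+R}(s)=m\}.
\]
By monotonicity of the excess, each point of $P(r,m)$ lies in $Q$, or in $P(r+R,m-1)$, or among the last $r+R$ points of $I$.

If $s,t\in Q$ and $0<t-s<R$, then monotonicity also gives $e_{r+t-s}(s)=m$, so $t-s\le M$ by Proposition \ref{par}. Hence any $R$ consecutive integers contain at most $M+1$ points of $Q$, and $\#Q\le\frac\varepsilon2\#I+M+1$. Consequently
\[
\#P(r,m)\le\tfrac\varepsilon2\,\#I+\#P(r+R,m-1)+(M+1+r+R).
\]
The induction hypothesis, applied with $r+R$ and $\varepsilon/2$, gives \eqref{ind}.
\end{proof}

\section{Uniform thinness of bigons}

Condition $\mathsf B$ says that bounded width is \emph{not} rare between two narrow places of a fork. Together with the Sparseness Lemma, this forces consecutive narrow places to be close.

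\begin{prop}\label{thin}
There is an integer $K\ge1$ such that every fork $\beta$ with $\w_\beta(|\beta|)\le2Y+1$ satisfies $\w_\beta\le K$ everywhere. In particular, every bigon has width at most $K$.
\end{prop}

\begin{proof}
Let $\beta=(\gamma,\gamma')$. The set $\{i:\w_\beta(i)\le2Y+1\}$ contains $0$ and $|\beta|$. Let $a<b$ be consecutive elements of it, and put $l=b-a$. The width changes by at most $2$ at each step, so it suffices to bound $l$. Put $n=4Y+2$; we may assume that $l>n$.

Move $\gamma(a)$ to $\gamma'(a)$, and then $\gamma(b)$ to $\gamma'(b)$, in $n$ steps altogether, each of length at most $1$. Joining the two current points at each stage, we obtain geodesics
\[
\alpha_0=\gamma|_{[a,b]},\quad\alpha_1,\quad\dots,\quad\alpha_n=\gamma'|_{[a,b]},
\]
all parametrized from $0$, with lengths in $[l-n,l+n]$.

If $\alpha_{j-1}$ and $\alpha_j$ have equal lengths, they form a bigon. Otherwise their lengths differ by $1$, and they form a bigon once the edge between their distinct endpoints is added to the shorter one. Adding this edge displaces the point with a given parameter by at most $1$. In both cases $\mathsf B$ shows that
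\[
d(\alpha_{j-1}(i),\alpha_j(i))\le Z+1
\]
for all $i\in[1,l-n]$, with at most $\lambda(l+n)$ exceptions. If $i$ is exceptional for no $j$, then $\w_\beta(a+i)\le D:=n(Z+1)$.

The segment $I=[a+1,b-1]$ is a gap. Since $n\lambda<1$, we have shown that
\[
\#\{s\in I:\w_\beta(s)\le D\}\ge l-n-n\lambda(l+n)\ge(1-n\lambda)\,l-2n.
\]
By the Sparseness Lemma with $\varepsilon=(1-n\lambda)/2$, the left side is at most $\varepsilon l+C$. Hence $l\le(C+2n)/\varepsilon$.
\end{proof}

\section{Proof of Theorem 1}

\subsection{Projections to spheres}
Fix a vertex $o$ and call $h(x)=d(o,x)$ the \emph{height} of $x$. For each $x\ne o$ choose a \emph{parent}, that is, a neighbor of height $h(x)-1$. For $t\in[0,h(x)]$, let $x_t$ be the vertex of height $t$ reached from $x$ by passing repeatedly to the parent. We call it the \emph{projection} of $x$ to height $t$. The path $\gamma_x:t\mapsto x_t$ is a geodesic from $o$ to $x$, and $(x_s)_t=x_t$ for $t\le s$.

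\begin{prop}\label{proj}
There is an integer $L\ge1$, independent of $o$, such that for all $t\in\mathbb N$ the inequality $d(x_t,y_t)\le K$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $x,y$ are adjacent and $h(x),h(y)\ge t$;
\item[(b)] $d(x,y)\le2K$ and $h(x)=h(y)=t+L$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $h(x)\ne h(y)$, append the edge $xy$ to the shorter of $\gamma_x,\gamma_y$. In either case we have a fork of final width at most $1$, and Proposition \ref{thin} applies.

(b) By the Sparseness Lemma with $\varepsilon=1/2$, there is $N\in\mathbb N$ such that any gap on which the width is at most $2K^2$ has at most $N$ points. Put $L=N+K$.

A geodesic from $x$ to $y$ has at most $2K$ edges, so it stays at height at least $t+N$. Applying (a) to its edges, we see that the fork $(\gamma_x,\gamma_y)$ has width at most $2K^2$ on $[t,t+N]$. This segment has $N+1$ points, so it is not a gap. Thus the width is at most $2Y$ at some $s\ge t$. Apply Proposition \ref{thin} to the restriction of the fork to $[0,s]$.
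\end{proof}

\subsection{Projections of balls}
A \emph{$k$-chain} is a sequence of $k+1$ vertices of the same height, not necessarily distinct, whose consecutive terms are at distance at most $K$.

\begin{prop}\label{ball}
If $t\in\mathbb N$ and $d(x,p)\le h(x)-t$, then $x_t$ and $p_t$ are joined by a $2L$-chain. In particular, $d(x_t,p_t)\le2KL$.
\end{prop}

\begin{proof}
We use induction on $d(x,p)$, for all $t$ at once. A geodesic from $x$ to $p$ stays at height at least $t$. By Proposition \ref{proj}(a), its projection to height $t$ is a $d(x,p)$-chain. This settles the case $d(x,p)\le L$.

Otherwise, let $q$ be the vertex of this geodesic with $d(q,p)=L$. As just noted, $q_t$ and $p_t$ are joined by an $L$-chain. Since $d(x,q)\le h(x)-(t+L)$, the induction hypothesis joins $x_{t+L}$ to $q_{t+L}$ by a $2L$-chain. Keep every second term of that chain and project to height $t$. By Proposition \ref{proj}(b), the result is an $L$-chain from $x_t$ to $q_t$. Concatenate the two $L$-chains.
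\end{proof}

\subsection{Gromov's inequality}
Given vertices $x,y,z$, let $t$ be the integer part of $\min\{(x\cdot y)_o,(y\cdot z)_o\}$. Then $t\le\min\{h(x),h(y),h(z)\}$ and
\[
d(x,y)\le(h(x)-t)+(h(y)-t).
\]
So a geodesic from $x$ to $y$ contains a vertex $p$ with $d(x,p)\le h(x)-t$ and $d(y,p)\le h(y)-t$. Proposition \ref{ball} gives $d(x_t,y_t)\le4KL$. In the same way $d(y_t,z_t)\le4KL$. Therefore
\[
d(x,z)\le(h(x)-t)+8KL+(h(z)-t),
\]
that is, $(x\cdot z)_o\ge t-4KL$. Since $o$ was arbitrary, $S$ is hyperbolic with $\delta=4KL+1$. This completes the proof of Theorem 1. \qed

\section{Area and average width}

Now let $S$ be the Cayley graph of a finite presentation whose relators have length at most $\rho$. By an edge we mean an unordered pair of adjacent vertices.

\subsection{A coarea inequality}

\begin{prop}\label{area}
Every bigon $\beta$ satisfies $\sum_{i=0}^{|\beta|}\w_\beta(i)\le\rho^2\mathsf a(\beta)+1$.
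\end{prop}

\begin{proof}
We may assume that $\beta=(\gamma,\gamma')$ is a fork, and we measure heights from its origin. Let $c$ be the closed path of $\beta$ and let $n=\mathsf a(\beta)$. Write the label of $c$ as a product of $n$ conjugates of relators and their inverses. This gives closed paths $c_1,\dots,c_n$ of length at most $\rho$ whose sum, counting traversals of each edge modulo $2$, is $c$. Indeed, the conjugating paths and the free cancellations contribute traversals in pairs.

Fix $i\in[0,|\beta|-1]$. Let $E$ be the set of edges joining heights $i$ and $i+1$, and let $n_i$ be the number of indices $j$ such that $c_j$ uses an edge of $E$. Every closed path crosses $E$ an even number of times. The path $c$ crosses it exactly twice, along an edge $f$ of $\gamma$ and an edge $f'$ of $\gamma'$.

Call two edges of $E$ \emph{linked} if some $c_j$ uses both. Let $F\subset E$ consist of $f$ and all edges reached from it by sequences of links. For each $j$, either all or none of the crossings of $E$ by $c_j$ lie in $F$, so $c_j$ crosses $F$ an even number of times. The same is then true of $c$, and hence $f'\in F$.

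A shortest sequence of links from $f$ to $f'$ uses each $c_j$ at most once, and the lower endpoints of linked edges are at distance at most $\rho$. Thus $\w_\beta(i)\le\rho n_i$. Each $c_j$ contributes to at most $\rho$ of the numbers $n_i$, so $\sum_i n_i\le\rho n$. Finally, $\w_\beta(|\beta|)\le1$.
\end{proof}

\subsection{End of the proof of Theorem 2}
Suppose that $\mathsf a(\beta)\le\kappa|\beta|$ for all bigons. By Proposition \ref{area}, for $x>0$,
\[
\frac{\#\{i:\w_\beta(i)>x\}}{|\beta|}\le\frac{\rho^2\kappa+1}{x}.
\]
So $S$ satisfies $\mathsf{TAS}$, and it is hyperbolic by the Corollary of Theorem 1. \qed

\end{document}
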